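\documentclass{ws-ijmpd}
\usepackage[super,compress]{cite}
\newcommand{\arsinh}{\mathop{\mathrm{arsinh}}}
\begin{document}

\title{A STATE-INDEPENDENT EXCLUSION OF THE BOUNCE IN THE DEFORMED ALGEBRA APPROACH OF LOOP QUANTUM COSMOLOGY}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
In the deformed algebra approach to loop quantum cosmology, perturbations cross a Euclidean phase around the bounce. This scenario is known to conflict with observations if matter is a massive scalar field and the perturbations start in the Minkowski vacuum. Other states, and modified dispersion relations, have been put forward as ways out. We derive from the uncertainty relation a joint lower bound on the graviton occupation numbers before and after the bounce. It holds at every wavenumber, in every quantum state, for every matter content with $|w|\le1$ and for every nondecreasing dispersion relation. For the usual dispersion relation its exponent is optimal, and it leaves two options. Either an explicit octave of wavenumbers contains more than $10^{10}$ gravitons per mode before the bounce, or this octave exceeds the present critical density by eleven orders of magnitude. We then treat dispersion relations that saturate, which were reported to cure the model. For a kinetic-dominated bounce, graviton production in the saturated modes vanishes for exactly one saturation scale, close to $1.4\,m_\mathrm{Pl}$. Any other fixed scale overcloses the universe if the potential energy near the bounce is small enough. At the exceptional scale, scalar quanta are produced in all saturated modes. These conclusions concern perturbations propagated through the Euclidean phase, and not loop quantum cosmology as a whole.
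\end{abstract}

\ccode{PACS numbers: 98.80.Qc, 04.60.Pp, 04.60.Bc, 04.62.+v}

\section{Introduction}
\label{sec:intro}
A theory of quantum gravity can be tested only where it leaves traces at low energies, and the early universe is one of the few places where this may happen. In Loop Quantum Cosmology (LQC), a contracting universe bounces when its density $\rho$ reaches a value $\rho_c$ of Planckian order\cite{status}. The present amplitude of the perturbations then depends on how they are carried through the bounce. In the deformed algebra approach, this is fixed by asking that the holonomy-corrected constraints remain first class\cite{scalar,tensor}. The bracket of two Hamiltonian constraints acquires a factor $\Omega=1-2\rho/\rho_c$. For $\rho>\rho_c/2$ the perturbation equations are elliptic, which is interpreted as a Euclidean phase\cite{paily}. The two hypersurfaces $\Omega=0$ bounding this phase are called silent.

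Short wavelengths are exponentially amplified between them\cite{linsefors,schander}. Bolliet, Barrau, Grain and Schander\cite{exclusion}, and Grain\cite{grain}, concluded that the predicted $B$-modes of the Cosmic Microwave Background (CMB) are too large for every background trajectory. Their argument, which is partly numerical, assumes a massive scalar field, an initial value problem posed in the contracting phase, and the Minkowski vacuum. The first assumption has since become a serious limitation, because quadratic inflation is now ruled out on its own\cite{bicep}. \\

Later work went in three directions. First, the ultraviolet growth was found numerically for other potentials\cite{jamet} and other holonomy corrections\cite{ghc}. Second, the state was changed. Data can be given on the later silent surface\cite{silent}, and Li {\it et al.}\cite{li} identified such data reproducing the standard spectra (see Ref.~\refcite{vicente} for their backreaction). A boundary value problem has also been proposed\cite{bojo}. Third, the dispersion relation was changed. Martineau, Barrau and Grain\cite{mdr} found that the exponential growth disappears if the frequency saturates at a scale $k_0$, as in Unruh's model\cite{unruh}, and concluded that the scenario may then agree with the data.

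We show here that no choice of state, and no matter content with $|w|\le1$, gives acceptable perturbations on both sides of the bounce. For a kinetic-dominated bounce, we show that saturation does not help either. The main results are the inequality (\ref{eq:main}) and the bounds (\ref{eq:betaT}) and (\ref{eq:betaS}). All derivations are analytical, and the inequality (\ref{eq:main}) involves no WKB approximation.

Some of the ideas we use are known. Exponential particle production by a Euclidean region was computed for particular states in Refs.~\refcite{white,gomar}. Rigorous bounds on Bogoliubov coefficients, of the type recalled in Sec.~\ref{ssec:tools}, were developed by Boonserm and Visser\cite{boonserm}. Computing such coefficients in complex time goes back to Pokrovskii and Khalatnikov\cite{pk}. The use of backreaction to constrain trans-Planckian particle creation is due to Tanaka\cite{tanaka}, and the use of the present graviton density to Starobinsky\cite{staro}.

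Sec.~\ref{sec:da} sets up the model. The bounds on particle production are derived in Sec.~\ref{sec:prod} and compared with observations in Sec.~\ref{sec:obs}. Sec.~\ref{sec:concl} lists the assumptions that remain.

\section{The deformed algebra approach for a general matter content}
\label{sec:da}
\subsection{The background}
We consider a flat bouncing solution of
\begin{equation}
H^2=\frac{8\pi G}{3}\rho\left(1-\frac{\rho}{\rho_c}\right),\qquad \dot\rho=-3H(1+w)\rho,\qquad -1\le w(t)\le1,
\label{eq:bg}
\end{equation}
where $H=\dot a/a$ and $w(t)$ is any continuous function. This covers any number of canonical scalar fields with a nonnegative potential, together with radiation, dust and a positive cosmological constant. Inflation is not assumed.

Let $t_c=(24\pi G\rho_c)^{-1/2}$. For numerical values we take $\rho_c=0.41\,m_\mathrm{Pl}^4$, so that $1/t_c\simeq5.56\,m_\mathrm{Pl}$. We define $\tau$, with the sign of $H$, by $\rho=\rho_c/(1+\tau^2)$. Then
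\begin{equation}
H=\frac{\tau}{3t_c(1+\tau^2)},\qquad \Omega=\frac{\tau^2-1}{\tau^2+1},\qquad t_c\dot\tau=\frac{1+w}{2}\in[0,1].
\label{eq:tau}
\end{equation}
The matter content only enters through the speed at which $\tau$ increases. The bounce is at $\tau=0$, where $a=a_\mathrm{B}$. The silent surfaces are at $\tau=\pm1$, and quantities evaluated there carry a subscript $\pm$.

\subsection{The perturbations and their states}
The Mukhanov--Sasaki variables obey\cite{tensor,mdr}
\begin{equation}
v''+\left(\Omega a^2F^2-\frac{z''}{z}\right)v=0,\qquad z_\mathrm{T}=\frac{a}{\sqrt\Omega},\qquad z_\mathrm{S}=\frac{a\dot\varphi}{H},
\label{eq:ms}
\end{equation}
in conformal time, the scalar equation being written for a single field $\varphi$. The dispersion relation $F(\kappa)$ is evaluated at $\kappa=k/a$. We assume that it is positive, continuously differentiable and nondecreasing. The usual, linear case is $F=\kappa$.

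We expand the tensor field in real standing waves in a large periodic box. Each mode is described by Hermitian operators $h=v/z_\mathrm{T}$ and $p$, with
\begin{equation}
\dot h=\frac{\Omega}{a^3}\,p,\qquad \dot p=-a^3F^2h,\qquad [h,p]=i.
\label{eq:hp}
\end{equation}
This system is regular at $\Omega=0$, and it is the one used to cross the silent surfaces in Refs.~\refcite{linsefors,mdr}. By a {\it state} we mean any quantum state in which each mode has finite second moments. It need not be pure, Gaussian or homogeneous, and it can be specified at any time. We write $\|h\|=\langle h^2\rangle^{1/2}$, and similarly for $p$.

Where $\Omega>0$, we set
\begin{equation}
\omega=\sqrt\Omega F,\qquad Q=\left(\frac{a^3F}{\sqrt\Omega}\right)^{1/2}h,\qquad Y=\left(\frac{a^3F}{\sqrt\Omega}\right)^{-1/2}p.
\end{equation}
The Hamiltonian of Eq.~(\ref{eq:hp}) equals $\omega(Q^2+Y^2)/2$, and the number $n$ of gravitons in the mode is given by
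\begin{equation}
\nu\equiv2n+1=\langle Q^2+Y^2\rangle.
\end{equation}
Counting both polarizations, an octave $k_1\le k\le2k_1$ contains $7(k_1/a)^3/(3\pi^2)$ modes per unit volume. Its energy density above the zero-point energy therefore satisfies
\begin{equation}
\rho_\mathrm{gw}\ge\frac{7}{3\pi^2}\left(\frac{k_1}{a}\right)^3\sqrt\Omega\,F(k_1/a)\,\bar n,
\label{eq:rhogw}
\end{equation}
where the bar denotes the average over these modes.

\subsection{Two elementary estimates}
\label{ssec:tools}
Between two times at which $\Omega>0$, the pair $(Q,Y)$ evolves by a real matrix $\mathsf M$ of unit determinant. Let $r(t_1,t_2)$ be the logarithm of its operator norm. The Bogoliubov coefficient has modulus $|\beta|=\sinh r$. Since $\mathsf M$ and $\mathsf M^{-1}$ have the same norm, $r$ is symmetric and obeys the triangle inequality.

After a rotation of $(Q,Y)$ at $t_1$, one has $\nu_1+\nu_2=(1+e^{2r})\langle Q^2\rangle+(1+e^{-2r})\langle Y^2\rangle$. As $\langle Q^2\rangle\langle Y^2\rangle\ge1/4$, this is at least $2\cosh r$. In every state, therefore,
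\begin{equation}
n(t_1)+n(t_2)\ge\cosh r(t_1,t_2)-1.
\label{eq:sum}
\end{equation}

The second estimate controls adiabatic evolution. Define
\begin{equation}
\delta=\frac{H}{\sqrt\Omega}\,g(k/a),\qquad g(\kappa)=\frac{3F-\kappa\,dF/d\kappa}{2F^2}.
\end{equation}
If $\Omega>0$ and $|\delta|\le1/2$ throughout $[t_1,t_2]$, then
\begin{equation}
r(t_1,t_2)\le|\delta_1|+|\delta_2|+\int_{t_1}^{t_2}|\dot\delta|\,dt+\left|\ln\frac{\Omega_2}{\Omega_1}\right|.
\label{eq:adiab}
\end{equation}
Indeed, $\dot Q=\omega Y+\Gamma Q$ and $\dot Y=-\omega Q-\Gamma Y$, with $\Gamma=\omega\delta-\dot\Omega/(4\Omega)$. For a real solution, let $K=\frac12e^{\vartheta}(Q+Y)^2+\frac12e^{-\vartheta}(Q-Y)^2$, where $\tanh\vartheta=\delta$. The terms proportional to $\omega$ cancel in $\dot K$. Using $|Q^2-Y^2|\le K$ and $\cosh\vartheta\le2$, the others give $|\dot K|\le(|\dot\vartheta|+|\dot\Omega|/\Omega)K$. Eq.~(\ref{eq:adiab}) follows because $K/(Q^2+Y^2)$ lies between $e^{-|\vartheta|}$ and $e^{|\vartheta|}$, $d\vartheta/d\delta\le4/3$, and $\Omega$ is monotone on the interval.

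\section{Particle production across the bounce}
\label{sec:prod}
\subsection{The Euclidean phase}
A classical solution can avoid amplification by lying along the decaying direction. A quantum state occupies a finite area of phase space, and it can do so only by being very elongated to begin with. To make this quantitative, consider
\begin{equation}
D=-\langle hp+ph\rangle,\qquad U=2\|h\|\,\|p\|.
\end{equation}
Since $\langle hp\rangle=(i-D)/2$, the Cauchy--Schwarz inequality gives the uncertainty relation $U\ge\sqrt{1+D^2}$. For $\Omega\le0$, Eq.~(\ref{eq:hp}) yields
\begin{equation}
\dot D=\frac{2|\Omega|}{a^3}\|p\|^2+2a^3F^2\|h\|^2\ge2\sqrt{|\Omega|}\,F\,U\ge2\sqrt{|\Omega|}\,F\sqrt{1+D^2}.
\end{equation}
Integrating between the silent surfaces, we find that in every state
\begin{equation}
\arsinh D_+-\arsinh D_-\ge2I,\qquad I\equiv\int_{t_-}^{t_+}\sqrt{|\Omega|}\,F\,dt.
\label{eq:law}
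\end{equation}
As $\exp|\arsinh D|\le2\sqrt{1+D^2}\le2U$, this implies
\begin{equation}
4U_-U_+\ge e^{2I}.
\label{eq:UU}
\end{equation}

The exponent has a lower bound that does not depend on the matter content. On each half of the Euclidean phase, $dt\ge t_c\,d\tau$ and $a\le a_\pm$, so that $F\ge F_\pm$. Hence
\begin{equation}
I\ge b_0\,t_c(F_-+F_+),\qquad b_0=\int_0^1\frac{\sqrt{1-\tau^2}}{(1+\tau^2)^{1/2}}\,d\tau>\frac{7}{10}.
\label{eq:I0}
\end{equation}
This can be improved for $F=\kappa$. Because $w\le1$, the product $\rho a^6$ does not decrease with $a$, and so $a_\pm/a\ge[2/(1+\tau^2)]^{1/6}$. Thus
\begin{equation}
I\ge b_1\,t_c\left(\frac{k}{a_-}+\frac{k}{a_+}\right),\qquad b_1=2^{1/6}\int_0^1\frac{\sqrt{1-\tau^2}}{(1+\tau^2)^{2/3}}\,d\tau>\frac34,
\label{eq:I1}
\end{equation}
with equality in the first relation if $w=1$. Both numerical bounds follow from Jensen's inequality: the weight $\sqrt{1-\tau^2}$ has integral $\pi/4$, and the mean of $\tau^2$ with this weight is $1/4$.

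\subsection{From the silent surfaces to low densities}
\label{ssec:low}
One must still check that the Lorentzian evolution cannot undo this amplification. Let $t_i$ and $t_f$ be any times in the contracting and expanding branches at which $\rho\le\rho_c/4$. Set $N_i=\ln(a_i/a_-)$ and $N_f=\ln(a_f/a_+)$. {\it For every background (\ref{eq:bg}), every nondecreasing $F$, every mode and every state,}
\begin{equation}
(2n_i+1)(2n_f+1)\ge\frac{e^{2I}}{\Lambda_i\Lambda_f},
\label{eq:main}
\end{equation}
{\it where}
\begin{equation}
\Lambda_f=e^{3N_f}\,\frac{F_+}{F_f}\left(6+28\,t_cF_+N_f\right),\qquad
\Lambda_i=e^{3N_i}\,\frac{F_-}{F_i}\left(6+28\,t_cF_-N_i\right).
\end{equation}

To prove it, we introduce
\begin{equation}
E=\frac{\Omega}{F^2}\|p\|^2+a^6\|h\|^2=\frac{a^3\sqrt\Omega}{F}\,\nu.
\end{equation}
The terms containing $\dot h$ and $\dot p$ cancel in $\dot E$. After $t_+$, both $\Omega/F^2$ and $a$ are nondecreasing, so $E\le E_f$ on $[t_+,t_f]$. In particular, $\|h\|\le\sqrt{E_f}/a^3$ on this interval.

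The momentum at $t_+$ is not directly controlled by $E$, because $\Omega$ vanishes there. Let $t_1\le t_f$ be a time at which $\tau=\sqrt3$, that is $\Omega=1/2$. Then $\|p(t_1)\|\le F_+\sqrt{2E_f}$. On $[t_+,t_1]$, Eq.~(\ref{eq:tau}) gives $1/H\le4\sqrt3\,t_c$, whence $t_1-t_+\le4\sqrt3\,t_cN_f$. Integrating $\dot p$ backwards, we obtain
\begin{equation}
\|p_+\|\le\|p(t_1)\|+\int_{t_+}^{t_1}a^3F^2\|h\|\,dt\le F_+\sqrt{E_f}\left(\sqrt2+4\sqrt3\,t_cF_+N_f\right).
\end{equation}
Together with $E_f\le a_f^3\nu_f/F_f$, this gives $2U_+\le\Lambda_f\nu_f$. The same argument with time reversed gives $2U_-\le\Lambda_i\nu_i$. Inserting both in Eq.~(\ref{eq:UU}) proves Eq.~(\ref{eq:main}). \\

For $F=\kappa$, the exponent $2I$ is optimal on every background. To see this, let $E_\epsilon=a^6F^2\|h\|^2+(|\Omega|+\epsilon^2)\|p\|^2$. From Eq.~(\ref{eq:hp}) and $a^3F|D|\le E_\epsilon/\sqrt{|\Omega|+\epsilon^2}$, one gets
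\begin{equation}
\frac{\dot E_\epsilon}{E_\epsilon}\le2F\sqrt{\max(-\Omega,0)}+\epsilon F+4|H|+\frac{|\dot\Omega|}{|\Omega|+\epsilon^2}.
\end{equation}
Fix $t_i$ and $t_f$, and take $\epsilon\propto1/k$. Since $|\Omega|$ is monotone on each of four intervals, the right-hand side integrates to $2I+O(\ln k)$. The state with $n_i=0$ therefore has $\ln\nu_f=2I+O(\ln k)$ as $k\to\infty$.

\subsection{Saturating dispersion relations}
\label{ssec:sat}
If $F$ tends to a finite limit $k_0$, the exponent $I$ stays bounded and Eq.~(\ref{eq:main}) may be empty. All modes with large enough $k$ then cross the bounce with $F\simeq k_0$. We study this regime by setting $F=k_0$ and $w=1$, and we restore the potential energy in Sec.~\ref{sec:obs}. The only parameter is $\mu=k_0t_c$. Let $\beta_\mathrm{T}$ and $\beta_\mathrm{S}$ be the tensor and scalar Bogoliubov coefficients between $t=-\infty$ and $t=+\infty$.

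{\it There is exactly one value $\mu_\star$ at which $\beta_\mathrm{T}$ vanishes. It satisfies $0.25\le\mu_\star\le0.26$, and}
\begin{eqnarray}
|\beta_\mathrm{T}|&\ge&\frac18\,e^{4\mu/5}\left|\ln\frac{\mu}{\mu_\star}\right|\qquad\mbox{for all }\mu>0,\label{eq:betaT}\\
|\beta_\mathrm{S}|&\ge&\frac1{42}\qquad\mbox{for }0<\mu\le\frac13.\label{eq:betaS}
\end{eqnarray}
For $\mu\ge1/3$, Eq.~(\ref{eq:betaT}) gives $|\beta_\mathrm{T}|>0.03$. Hence $\max(|\beta_\mathrm{T}|,|\beta_\mathrm{S}|)\ge1/42$ for every saturation scale. The derivation consists in moving the scattering problem to a line of the complex time plane on which the modes do not oscillate. \\

{\it Reduction to a real problem.} In this subsection $t_c=a_\mathrm{B}=1$. With $t=\tau=\sinh\xi$, one has $a^3=\cosh\xi$ and $z_\mathrm{S}\propto a\coth\xi$. In terms of $h=v/z$ and its momentum, both equations (\ref{eq:ms}) take the form
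\begin{equation}
\frac{dh}{d\xi}=\left(1-\frac{j}{\cosh^2\xi}\right)p,\qquad \frac{dp}{d\xi}=-\mu^2\sigma\cosh^2\!\xi\;h,\qquad\sigma=1-\frac{2-j}{\sinh^2\xi},
\label{eq:xi}
\end{equation}
with $j=2$ for tensor modes and $j=1$ for scalar modes. In the scalar case, $\xi=0$ is a regular singular point, with exponents $0$ and $3$ for $h$. The equation for $h$ is invariant under $\xi\to-\xi$ and the exponents differ by an odd integer, so no logarithm occurs. We cross this point by analytic continuation, which amounts to asking that the curvature perturbation be smooth.

The outgoing mode is defined by
\begin{equation}
p\sim\sqrt{\mu t}\,e^{-i\mu t},\qquad h\sim\frac{i}{\sqrt{\mu t}}\,e^{-i\mu t}\qquad(t\to+\infty).
\label{eq:out}
\end{equation}
The second-order equation for $p(t)$ has rational coefficients, and an irregular singularity of rank one at infinity with characteristic values $\pm i\mu$. By the standard theory of such singularities (Ref.~\refcite{olver}, Chap.~7), Eq.~(\ref{eq:out}) holds in the whole sector $-\pi/2\le\arg t\le0$, locally uniformly in $\mu$.

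By symmetry, the incoming mode is $\big(h(-\xi^*)^*,\,-p(-\xi^*)^*\big)$. The Wronskian $h_1p_2-p_1h_2$ of the outgoing mode with its complex conjugate has modulus $2$. Its Wronskian with the incoming mode thus has modulus $2|\beta|$. Evaluating this constant at an imaginary $\xi$ between $0$ and $-i\pi/2$, we obtain $|\beta|=|\mathrm{Re}(hp^*)|$ there.

The pole of Eq.~(\ref{eq:xi}) at $\xi=-i\pi/2$ is removed by using $\tilde h=h+jp\tanh\xi$, since
\begin{equation}
\frac{dp}{d\xi}=-\mu^2\sigma\cosh\xi\,(\tilde h\cosh\xi-jp\sinh\xi),\qquad\frac{d\tilde h}{d\xi}=p+j\tanh\xi\,\frac{dp}{d\xi}.
\end{equation}
For imaginary $\xi$, $\tanh\xi$ is imaginary and $\mathrm{Re}(\tilde hp^*)=\mathrm{Re}(hp^*)$. By continuity, $|\beta|=|\mathrm{Re}(\tilde hp^*)|$ at $\xi=-i\pi/2$.

We now put $\xi=x-i\pi/2$ with $x>0$, and write $s=\sinh x$ and $c=\cosh x$. On this line $t=-ic$ and $\sigma=1+(2-j)/c^2$. The equations become
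\begin{equation}
h_x=Ap,\qquad p_x=Bh,\qquad A=1+\frac{j}{s^2},\qquad B=\mu^2\sigma s^2,
\end{equation}
with $AB=\mu^2(1+c^2)$ in both sectors. The outgoing mode is the decaying solution. After multiplication by a phase it is real, with $p\sim\sqrt{\mu c}\,e^{-\mu c}$ and $h\sim-p/(\mu c)$. Since $(hp)_x=Ap^2+Bh^2>0$ and $hp\to0$, one has $p>0$ and $h<0$ for all $x>0$. In particular $p$ is decreasing. The function $\chi=-\tilde h/p$ is then regular on $[0,\infty)$ and satisfies
\begin{equation}
\chi_x=-1+\mu^2\sigma u^2,\qquad u\equiv-\frac{sh}{p}=jc+s\chi>0,
\label{eq:ric}
\end{equation}
with $u\to1/\mu$ at infinity. We have arrived at the exact formula
\begin{equation}
|\beta|=p(0)^2\,|\chi(0)|,
\label{eq:exact}
\end{equation}
where the argument is $x$. We bound the two factors in turn. \\

{\it The factor $p(0)^2$.} The inequality $Ap^2+Bh^2\ge2\sqrt{AB}\,|hp|$ gives $(\ln|hp|)_x\le-2\mu\sqrt{1+c^2}$. We integrate it from infinity, where $|hp|\sim e^{-2\mu s}$:
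\begin{equation}
\frac{\ln|hp|}{2\mu}\ge\int_0^\infty\!\left(\sqrt{1+c^2}-c\right)dx-\int_0^x\!\sqrt{1+c^2}\,dx\ge0.65-\sqrt2\,s.
\end{equation}
The last step uses $\sqrt{1+c^2}\le\sqrt2\,c$, its consequence $\sqrt{1+c^2}-c\ge(\sqrt2-1)/c$, and $\int_0^\infty dx/c=\pi/2$. It follows that
\begin{equation}
p(0)^2=2\int_0^\infty\! B|hp|\,dx\ge2\mu^2e^{1.3\mu}\int_0^\infty\frac{s^2e^{-2\sqrt2\mu s}}{\sqrt{1+s^2}}\,ds\ge\frac{e^{1.3\mu}}{4\sqrt{3+2\mu^2}}.
\end{equation}
Here we applied Jensen's inequality with the weight $s^2e^{-2\sqrt2\mu s}$, for which the mean of $s^2$ is $3/(2\mu^2)$. As $1+2\mu^2/3\le e^\mu$, we conclude that in both sectors
\begin{equation}
p(0)^2\ge\frac17\,e^{4\mu/5}.
\label{eq:p0}
\end{equation}

{\it The factor $\chi(0)$ for tensor modes.} For two values of $\mu$, the Wronskian $h_1p_2-p_1h_2=p_1p_2(\chi_2-\chi_1)$ vanishes at infinity, and its derivative is $(B_2-B_1)h_1h_2$. Integrating and letting $\mu_2\to\mu_1$ gives
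\begin{equation}
p(0)^2\,\frac{d\chi(0)}{d\ln\mu}=-2\int_0^\infty Bh^2\,dx.
\label{eq:slope}
\end{equation}
On the other hand, $p^2-(B/A)h^2$ has derivative $-(B/A)_xh^2$. It vanishes at infinity, and it tends to $p(0)^2$ at the origin, where $B/A=O(s^4)$ and $h=O(1/s)$. Thus $p(0)^2=\int_0^\infty(B/A)_xh^2dx$. Moreover,
\begin{equation}
\frac{(B/A)_x}{2B}=\frac{cs(s^2+4)}{(s^2+2)^2}\le\frac{(s^2+\frac12)(s^2+4)}{(s^2+2)^2}\le\frac{49}{48},
\end{equation}
the last inequality being equivalent to $(s^2-10)^2\ge0$. Comparing with Eq.~(\ref{eq:slope}), we get $d\chi(0)/d\ln\mu\le-48/49$. So $\chi(0)$ has exactly one zero $\mu_\star$, and $|\chi(0)|\ge\frac{48}{49}|\ln(\mu/\mu_\star)|$. With Eqs.~(\ref{eq:exact}) and (\ref{eq:p0}), this proves Eq.~(\ref{eq:betaT}).

To locate $\mu_\star$, we compare $\chi$ with
\begin{equation}
\hat\chi=-\frac{2(c+2)}{c+3}\tanh\frac x2,\qquad\hat u=2c+s\hat\chi=\frac{4(c+1)}{c+3}.
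\end{equation}
Differentiation shows that $\hat\chi_x=-1+m\hat u^2$, where
\begin{equation}
m(x)=\frac1{16}\left[1+\frac{2(c-1)}{(c+1)^3}\right]\in\left[\frac1{16},\frac{29}{432}\right].
\end{equation}
The difference $f=\chi-\hat\chi=(u-\hat u)/s$ equals $\chi(0)$ at the origin, tends to zero at infinity, and obeys
\begin{equation}
f_x=\mu^2s(u+\hat u)f+(\mu^2-m)\hat u^2.
\end{equation}
For $\mu=0.25$ the last term is nonpositive. A negative $f$ would then keep decreasing and could not tend to zero, so $\chi(0)\ge0$. For $\mu=0.26$ the last term is positive, and the same reasoning gives $\chi(0)\le0$. Hence $0.25\le\mu_\star\le0.26$. \\

{\it The factor $\chi(0)$ for scalar modes.} Let now $f=\chi+\tanh(x/2)$, so that $u=1+sf$. For $\mu\le1/3$, Eq.~(\ref{eq:ric}) and $\sigma\le2$ give
\begin{equation}
f_x=\mu^2\sigma u^2-\frac{c}{c+1}\le\frac29u^2-\frac12.
\end{equation}
If $f\le0$ at some point, then $0<u\le1$ and $f_x\le-5/18$ from there on, which eventually contradicts $u>0$. So $f$ is positive everywhere. Suppose that $f(0)\le1/6$. As long as $x\le1$ and $f\le1/6$, one has $u<1.2$ and $f_x<-0.18$. This forces $f(1)<0$, which is impossible. Therefore $\chi(0)=f(0)>1/6$, and Eq.~(\ref{eq:betaS}) follows from Eqs.~(\ref{eq:exact}) and (\ref{eq:p0}).

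\subsection{Comments}
First, Eq.~(\ref{eq:law}) uses only the sign of $\Omega$. It applies to any other quantum correction that leads to Eq.~(\ref{eq:hp}) with a phase in which $\Omega<0$.

Second, Eq.~(\ref{eq:main}) does not refer to an initial time. It holds for any solution of Eq.~(\ref{eq:hp}), whether it is selected in the remote past, on a silent surface, or by boundary conditions on both sides.

Finally, a saturating dispersion relation generically produces particles on any time-dependent background. On a smooth Lorentzian background, the effect is suppressed by raising $k_0$. Eq.~(\ref{eq:betaT}) shows that here it grows without bound both for $k_0\to0$ and for $k_0\to\infty$. The zero in between is at $k_\star=\mu_\star/t_c\simeq1.4\,m_\mathrm{Pl}$.

\section{Consequences on the gravitational wave background}
\label{sec:obs}
We now take $t_f$ to be the present time $t_0$, and we use Planck units. The only observational input is that the total energy density today is $\rho_0<10^{-122}$. This is far weaker than the limit on $B$-modes, but it requires no model of inflation or reheating.

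Suppose first that $F$ is unbounded. On a given background, $\Lambda_i$ and $\Lambda_f$ are $O(F_\mp^2)$ as $k\to\infty$. Eqs.~(\ref{eq:main}) and (\ref{eq:I0}) then give
\begin{equation}
\ln(2n_i+1)+\ln(2n_0+1)\ge\left[\frac75-o(1)\right]t_c(F_-+F_+),
\label{eq:asym}
\end{equation}
uniformly in the state. {\it If the ultraviolet occupation numbers are bounded at one of the two times, they diverge at the other.} By Eq.~(\ref{eq:rhogw}), the energy density of gravitons is then infinite.

This contains the scenario of Refs.~\refcite{exclusion,grain}. There $\delta=\dot a/(k\sqrt\Omega)$, with $\dot a\to0$ and $\ddot a=O(|t|^{-4/3})$ in the remote past. Eq.~(\ref{eq:adiab}) shows that $n_i$ is bounded at large $k$ in the Minkowski vacuum, so the model fails with no need to distinguish between trajectories. Conversely, the data of Ref.~\refcite{li} are designed to give the vacuum after the bounce. Continued to the contracting branch, any such state has occupation numbers growing exponentially with $k$. \\

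For $F=\kappa$, a single octave suffices. Let $t_i$ be a time in the contracting branch at which $\rho=\rho_c/4$, let $\Delta=\ln(a_i/a_\mathrm{B})$, and define
\begin{equation}
k_1=\max\left\{a_0\times0.002\ \mathrm{Mpc}^{-1},\ (620+3\Delta)\frac{a_+}{t_c}\right\}.
\end{equation}
{\it For every background (\ref{eq:bg}) and every state, the octave $[k_1,2k_1]$ satisfies}
\begin{equation}
\bar n(t_i)>10^{10}\qquad\mbox{\it or}\qquad\rho_\mathrm{gw}(t_0)>10^{11}\rho_0.
\label{eq:alt}
\end{equation}

To derive this, consider a mode in the octave and write $y_\pm=t_ck/a_\pm$. Since $k/a_0\ge0.002\ \mathrm{Mpc}^{-1}>10^{-60}$, one has $N_f\le\ln y_++140\le y_+-1$. This gives $\Lambda_f\le28\,e^{560}y_+^6$. From $N_i\le\Delta$ and $28y_-\le7e^{3y_-/2}$, one gets $\Lambda_i\le(6+7\Delta)e^{4\Delta+3y_-/2}$. Also, $28(6+7\Delta)\le e^{7+0.4\Delta}$. Eqs.~(\ref{eq:main}) and (\ref{eq:I1}) thus yield
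\begin{equation}
\ln(\nu_i\nu_0)\ge\frac32y_+-6\ln y_+-567-4.4\Delta\ge324.
\end{equation}
In the last step we used that the middle expression increases with $y_+\ge620+3\Delta$, and that $6\ln(620+3\Delta)\le39+0.1\Delta$. By the Cauchy--Schwarz inequality, $\bar\nu_i\bar\nu_0\ge e^{324}>5\times10^{140}$. If $\bar n_i\le10^{10}$, then $\bar n_0>10^{130}$, and Eq.~(\ref{eq:rhogw}) gives $\rho_\mathrm{gw}(t_0)>10^{-111}$. This proves Eq.~(\ref{eq:alt}).

For a kinetic-dominated bounce, $\Delta\simeq0.23$. The octave then either starts at the CMB pivot scale or has $k/a_+<7\times10^3\,m_\mathrm{Pl}$. The first option in Eq.~(\ref{eq:alt}) means that it carries more than $10^{10}$ times its zero-point energy, and far more than $\rho_c$, before the Euclidean phase begins. Its backreaction could not be neglected. The second option contradicts observations. \\

Suppose now that $F$ tends to a finite limit $k_0$. Fix $\kappa_0>0$, and assume that $g$ has bounded variation on $[\kappa_0,\infty)$. This is true for $F=k_0\tanh(\kappa/k_0)$ and for its variants in Refs.~\refcite{unruh,mdr}. Consider a mode with $k/a_0\ge\kappa_0$, and a number $T<\tau(t_0)$ such that
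\begin{equation}
1-w\le T^{-2}\quad\mbox{and}\quad1-F/k_0\le T^{-2}\qquad\mbox{for }|\tau|\le T.
\label{eq:kin}
\end{equation}
Outside this stage, $w(t)\in[-1,1]$ is arbitrary. Let $t_i$ now correspond to $\tau=-T$. {\it There are constants $C$ and $T_0$, depending only on $F$, $\kappa_0$ and $\rho_c$, such that for $T\ge T_0$}
\begin{equation}
\big|\,r(t_i,t_0)-\arsinh|\beta_\mathrm{T}|\,\big|\le\frac{C}{T}.
\label{eq:stab}
\end{equation}

Indeed, for $\tau\ge T$ the factor $H/\sqrt\Omega$ is monotone and $O(1/T)$, while $g(k/a)$ has bounded variation. By Eq.~(\ref{eq:adiab}), the evolution from $\tau=T$ to the present changes $r$ by $O(1/T)$. The same holds for the two regions $|\tau|\ge T$ in the model of Sec.~\ref{ssec:sat}. For $|\tau|\le T$, the variables $q_1=(a^3k_0)^{1/2}h$ and $q_2=(a^3k_0)^{-1/2}p$ obey
\begin{equation}
\frac{d}{d\tau}\left(\begin{array}{c}q_1\\q_2\end{array}\right)=\frac{2t_c}{1+w}\left(\begin{array}{cc}3H/2&k_0\Omega\\-F^2/k_0&-3H/2\end{array}\right)\left(\begin{array}{c}q_1\\q_2\end{array}\right).
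\end{equation}
As $H$ and $\Omega$ depend only on $\tau$, this generator differs from that of the model by $O(T^{-2})$. The propagator of the model is bounded uniformly in both times, by Eq.~(\ref{eq:adiab}) applied outside a fixed interval of $\tau$. Variation of constants and Gronwall's inequality show that the two propagators differ by $O(1/T)$ over $[-T,T]$. At the endpoints, $(q_1,q_2)$ and $(Q,Y)$ agree up to factors $1+O(T^{-2})$. The triangle inequality for $r$ then gives Eq.~(\ref{eq:stab}).

For any fixed $k_0\ne k_\star$ and $T$ large enough, $r$ is therefore bounded away from zero. By Eq.~(\ref{eq:sum}), the modes with $k/a_0\ge\kappa_0$ cannot be close to their vacuum at both times. If they are empty at $t_i$, each of them contains $|\beta_\mathrm{T}|^2+O(1/T)$ gravitons today. Inflation does not dilute this population, because the expansion keeps bringing equally excited modes to any given physical scale.

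For a scalar field, $1-w=2V/\rho$. One can thus take $T\simeq(\rho_c/2V)^{1/4}$, with $V$ the largest potential energy during the stage (\ref{eq:kin}). This is a few hundred for the usual inflationary trajectories, where $V\sim10^{-11}$. The condition on $F$ is amply met for $\kappa_0=k_0/10$, since these modes were then blueshifted by at least $(\rho/\rho_0)^{1/6}\sim10^{19}$. Ref.~\refcite{mdr} considers $k_0=0.1$, $1$ and $10$, for which Eq.~(\ref{eq:betaT}) gives $|\beta_\mathrm{T}|>0.3$, $0.04$ and $1$ respectively. At leading order in $1/T$, the density (\ref{eq:rhogw}) of the octave starting at $k_0/10$ exceeds $\rho_0$ by more than a hundred orders of magnitude in all three cases. Saturation does remove the exponential growth of the primordial spectrum, but this is not enough to make the model viable.

Two limitations should be noted. We have not evaluated $C$, so Eq.~(\ref{eq:stab}), unlike Eq.~(\ref{eq:alt}), is an asymptotic statement in $V/\rho_c$. It also gives no constraint in a window of relative width $O(1/T)$ around $k_\star$. There, Eqs.~(\ref{eq:betaS}) and (\ref{eq:sum}) show that every saturated scalar mode of the model of Sec.~\ref{ssec:sat} has $n_\mathrm{in}+n_\mathrm{out}>2\times10^{-4}$. As there are infinitely many such modes per unit volume, their energy density diverges on at least one side of the bounce. This is an inconsistency of the test field approximation. We do not turn it into an observational bound, since the later fate of scalar quanta depends on the potential.

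\section{Conclusion}
\label{sec:concl}
The exclusion in Refs.~\refcite{exclusion,grain} relied on a massive scalar field, on an initial value problem, and on the Minkowski vacuum. None of these is needed. The uncertainty relation forces an exponentially large number of gravitons on at least one side of the Euclidean phase, at a rate bounded below independently of the matter content. This persists for every unbounded, nondecreasing dispersion relation. For a saturating one, a kinetic-dominated bounce is transparent to gravitons at a single scale, and it is never transparent to both kinds of perturbations.

Four assumptions remain. First, the background obeys Eq.~(\ref{eq:bg}), which leaves out ekpyrotic and phantom matter. Second, the perturbations obey the linear equations (\ref{eq:ms}), with a nondecreasing $F$ and without backreaction. Third, they satisfy the canonical commutation relations. A classical ensemble defined by a boundary value problem\cite{bojo} can escape Eq.~(\ref{eq:main}), but only by violating the uncertainty relation. Fourth, the modes under consideration exist on both sides of the bounce, and they are trans-Planckian when they cross it. Our results do not constrain a universe that begins at the silent surface\cite{silent,li}, nor a theory with a sharp cutoff at which modes are created during the expansion.

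Neither do they apply to treatments of LQC perturbations without a change of signature, such as the dressed metric approach\cite{aan}. Within the deformed algebra approach, a viable scenario has to be sought by relaxing one of these four assumptions, or in the case not settled here, which is a saturating dispersion relation combined with a bounce that is not strongly kinetic-dominated.

\end{document}
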